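\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PV}{PV}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Schauder estimates in harmonic coordinates]{Schauder estimates in harmonic coordinates for kinetic equations in divergence form}
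\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Schauder estimates with the full gain of $2s$ derivatives for kinetic equations in divergence form of order $2s\in[1,2]$, when the kernel or the diffusion matrix is only H\"older continuous. The estimates hold once the velocity variable is replaced by harmonic coordinates, which depend on the operator but not on the solution. We also give a necessary and sufficient condition for the estimate of a given order to hold in the original variables. The results cover weak solutions, singular and non-symmetric kernels, and coefficients that are measurable in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem formulation}
We study the interior regularity of solutions $f=f(t,x,v)$ of
\begin{equation}\label{eq:main}
\cT f=\cL f+h,\qquad \cT=\partial_t+v\cdot\nabla_x,
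\end{equation}
where $\cL$ is a diffusion of order $2s$ acting on $v\in\R^d$. The main examples are $\cL f=\nabla_v\cdot(A\nabla_vf)$, for which $s=1$, and
\[
\cL f(z)=\PV\int_{\R^d}\big[f(t,x,v+w)-f(t,x,v)\big]K_z(\mathrm dw),\qquad z=(t,x,v),
\]
with a kernel that is symmetric under the exchange of $v$ and $v+w$.

Loher's Schauder theorem for non-local equations in divergence form \cite[Theorem 1.5]{L} passes from data in $C^\alpha_\ell$ to solutions in $C_\ell^{2s+\alpha}$. Besides the H\"older continuity of $K$, it requires the first moments $\PV\int_{B_r}w\,K_z(\mathrm dw)$ to be bounded and H\"older continuous \cite[(1.13), (1.15)]{L}. Its local counterpart \cite[Theorem 1.1]{L} requires $\nabla_vA\in C_\ell^\alpha$.

For $s<\frac12$ the first-moment conditions are harmless: the first is not imposed, and the second follows from the H\"older continuity of $K$. For $s\ge\frac12$ they fail for general symmetric kernels, and so does the conclusion. We show that the conclusion survives without them if $v$ is replaced by a vector $\Phi$ of solutions of the homogeneous equation.

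We write $z=(t,y)$, $y=(x,v)$, and
\begin{gather*}
\|y\|=|x|^{\frac1{1+2s}}+|v|,\qquad z_r=(r^{2s}t,r^{1+2s}x,rv),\qquad z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\\
Q_R=(-R^{2s},0]\times B_{R^{1+2s}}\times B_R,\qquad \Sigma_R=(-R^{2s},0]\times B_{R^{1+2s}}\times\R^d.
\end{gather*}
Further, $Q_R(z_0)=z_0\circ Q_R$ and $\Sigma_R(z_0)=z_0\circ\Sigma_R$. The kinetic H\"older spaces $C_\ell^\beta$ of \cite{IS,L} are built on
\[
d_\ell(z,z')=|t-t'|^{\frac1{2s}}+\big\|(x-x'-(t-t')v',\,v-v')\big\|.
\]
We also use spaces $\cC^\sigma$, $\sigma\in\R$, of functions that are bounded in $t$ with values in the H\"older--Zygmund space of order $\sigma$ for $\|y\|$, and their $L^p$ versions $B^\sigma_p$; see Section \ref{sec:spaces}. For $0<\sigma<1$, the space $\cC^\sigma$ consists of the bounded functions with $|u(t,y)-u(t,y')|\le C\|y-y'\|^\sigma$. Solutions are measured by
\[
\|u\|_{\cX^\beta}=\|u\|_{\cC^\beta}+\|\cT u\|_{\cC^{\beta-2s}}.
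\]

\subsection{Assumptions and results: the non-local case}
Let $s\in[\frac12,1)$ and $\alpha\in(0,1)$. Put $\mu=2s+\alpha$, and fix $\beta_0\ne2s$ with
\[
\max(1,\mu-1)<\beta_0<\min(2,\mu).
\]
Let $K_z$ be a Borel family of non-negative measures on $\R^d\setminus\{0\}$. For $0<r\le1$ set
\[
\cI^r_Ku=\int\big[u(t,x,v+w)-u(z)-\mathbf 1_{|w|\le r}\,w\cdot\nabla_vu(z)\big]K_z(\mathrm dw).
\]
Our operators have the form
\begin{equation}\label{eq:L}
\cL u=\cI^1_Ku+b\cdot\nabla_vu=\cI_K^ru+b_r\cdot\nabla_vu,\qquad b_r=b-\int_{r<|w|\le1}w\,K_z(\mathrm dw).
\end{equation}
The drift $b$ may be a distribution. For a principal value operator, $b_r$ is the first moment above. With $|J|_s=\sup_{r>0}r^{2s-2}\int_{|w|\le r}|w|^2|J|(\mathrm dw)$, we assume the following for almost every $t\in\R$.
\begin{enumerate}
\item[(A1)] $|K_{t,y}|_s\le\Lambda$ and $|K_{t,y}-K_{t,y'}|_s\le\Lambda\|y-y'\|^\alpha$ for all $y,y'$.
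\item[(A2)] $\int_{|w|\le r}|w\cdot e|^2K_{t,y}(\mathrm dw)\ge\lambda r^{2-2s}$ for all $y$, all $r\le1$ and all $|e|=1$.
\item[(A3)] $\|b\|_{\cC^{\beta_0-2s}}\le\Lambda$. If $s=\frac12$, the same bound holds for every $b_r$.
\item[(A4)] For all $r>0$ and all Schwartz functions $\phi(y)$,
\[
\iint_{|w|>r}|\phi(x,v+w)|\,K_{t,y}(\mathrm dw)\dd y\le\Lambda r^{-2s}\|\phi\|_{L^1},\qquad\Big|\int\cL\phi\dd y\Big|\le\Lambda\|\phi\|_{L^1}.
\]
\end{enumerate}
The first half of (A4) is the upper bound on the transposed kernel used in \cite{ISweak}. The second half says that $\cL^*1$ is bounded, which is the cancellation condition \cite[(1.12)]{L}. For symmetric kernels, (A3) and (A4) hold automatically.

\begin{definition}
Let $Q=Q_R(z_*)$ and $\Sigma=\Sigma_R(z_*)$, with $R\le1$.

A \emph{weak solution} in $Q$ is a function $f\in L^\infty(\Sigma)$ such that $\chi f\in B^s_2$ for every cut-off $\chi$ in $Q$, and \eqref{eq:main} holds in $Q$ in the sense of distributions. The term $\cL f$ is defined in \eqref{eq:tail}.

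A \emph{chart} in $Q$ is a map $\Phi\in\cX^{\beta_0}$, defined for $t\le t_*$ and with values in $\R^d$, such that $|\nabla_v\Phi-I|\le\frac12$ in $Q$ and $(\cT-\cL)\Phi\in\cC^\alpha(Q)$. It is \emph{harmonic} if $(\cT-\cL)\Phi=0$ in $Q$.
\end{definition}

\begin{theorem}[Schauder estimate in harmonic coordinates]\label{thm:main}
Assume \textup{(A1)--(A4)} and $2s+\alpha\neq2$.
\begin{enumerate}
\item[(i)] There is $\rho>0$ such that every cylinder $Q_\rho(z_*)$ has a harmonic chart with $\|\Phi\|_{\cX^{\beta_0}}\le C$.
\item[(ii)] Let $\Phi$ be a chart and $f$ a weak solution in $Q=Q_R(z_*)$, and put $N=\|f\|_{\cC^\alpha(\Sigma)}+\|h\|_{\cC^\alpha(Q)}$. For every $z_0\in Q_{R/2}(z_*)$ there are a function $a(t)$ and a polynomial $P$ on $\R^d$, of degree less than $2s+\alpha$ and with coefficients bounded by $CN$, such that
\begin{equation}\label{eq:expansion}
\|f-a(t)-P(\Phi)\|_{L^\infty(Q_r(z_0))}\le CN\,r^{2s+\alpha}\qquad\text{for }0<r\le r_0.
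\end{equation}
\item[(iii)] Suppose in addition that $\alpha=\frac{2s}{1+2s}\gamma$ with $\gamma<1$, that $|K_z-K_{z'}|_s\le\Lambda d_\ell(z,z')^\alpha$ in $Q$, and that $(\cT-\cL)\Phi\in C^\alpha_\ell(Q)$. Then \eqref{eq:expansion} holds with an affine function $a$, with coefficients bounded by $CN$, where now $N=\|f\|_{C_\ell^\gamma(\Sigma)}+\|h\|_{C_\ell^\alpha(Q)}$.
\end{enumerate}
The constants depend only on $d,s,\alpha,\beta_0,\lambda,\Lambda$ and, in \textup{(ii)} and \textup{(iii)}, on $R$ and the stated norms of $\Phi$ and $(\cT-\cL)\Phi$.
\end{theorem}

Thus at each time $f=F(x,\Phi)$ with $F$ of class $C^{2s+\alpha}$ for $\|y\|$. Up to that order, every solution is as regular as one fixed harmonic chart. The next theorem determines when the change of variables can be avoided.

\begin{theorem}[Criterion in the original variables]\label{thm:crit}
Assume \textup{(A1)--(A4)}. Let $\beta_0\le\beta\le2s+\alpha$ and $\theta=\beta-2s$.
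\begin{enumerate}
\item[(i)] If $b\in\cC^\theta$, then every weak solution in $Q=Q_R(z_*)$ satisfies
\begin{equation}\label{eq:crit}
\|f\|_{\cX^\beta(Q_{R/2}(z_*))}\le C\big(\|f\|_{L^\infty(\Sigma)}+\|f\|_{\cC^\theta(\Sigma)}+\|h\|_{\cC^\theta(Q)}\big),
\end{equation}
where $C$ also depends on $\beta$, $R$ and $\|b\|_{\cC^\theta}$.
\item[(ii)] Conversely, if \eqref{eq:crit} holds for $R=\rho$ and $h=0$, with a constant independent of $z_*$, then $b\in\cC^\theta$.
\end{enumerate}
\end{theorem}

Write $\delta_wu(z)=u(t,x,v+w)-u(z)$ and $\Gamma_K(u,\phi)=\int\delta_wu\,\delta_w\phi\,K_z(\mathrm dw)$, abbreviated $\Gamma(u,\phi)$. We call $K$ \emph{symmetric} if $K_{t,y}(\mathrm dw)\dd y$ is invariant under $(x,v,w)\mapsto(x,v+w,-w)$. The associated operator is given by $\langle\cL u,\phi\rangle=-\frac12\int\Gamma(u,\phi)$.

\begin{corollary}[Symmetric kernels]\label{cor:sym}
Let $K$ be symmetric and satisfy \textup{(A1)} and \textup{(A2)}. Then $\cL$ has the form \eqref{eq:L}, and \textup{(A3)}, \textup{(A4)} hold with $\beta_0$ slightly below $1+\alpha$. Bounded solutions that are locally in $L^2_{t,x}H^s_v$ are weak solutions. Hence Theorems \ref{thm:main} and \ref{thm:crit} apply with no further hypothesis on $K$.

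For every $s\in[\frac12,1)$ there is such a kernel, independent of $(t,x)$ and comparable to $|w|^{-d-2s}$, for which \eqref{eq:crit} fails at $\beta=2s+\alpha$.
\end{corollary}

\begin{remark}\label{rem:classical}
If $\beta_0>2s$, both theorems hold without (A4) for \emph{classical} solutions, meaning those that are locally in $\cC^\sigma$ for some $\sigma>2s$. In this form, Theorem \ref{thm:main}(iii) contains \cite[Theorem 1.5]{L} for $s\ge\frac12$ and $2s+\alpha\ne2$.

Indeed, \cite[(1.13), (1.15)]{L} give (A3) and $b\in C_\ell^\alpha$. So any $\Phi\in C_c^\infty(\R^d_v)$ equal to $v$ in $B_2$ is a chart in $Q_1$, and $a(t)+P(\Phi)$ is then a kinetic polynomial. The coercivity condition \cite[(1.10)]{L}, tested on compactly supported functions, gives $\int(1-\cos w\cdot\eta)K_z(\mathrm dw)\ge c|\eta|^{2s}-C$. Splitting this integral at $|w|=L/|\eta|$ with $L$ large yields (A2). Hypotheses made only in $Q_1$ become global on replacing $\cL$ by $\chi\cL-(1-\chi)(-\Delta_v)^s$ for a cut-off $\chi$.
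\end{remark}

\subsection{Assumptions and result: the local case}
\begin{theorem}\label{thm:local}
Let $s=1$, $\alpha\in(0,1)$ and $\cL=\nabla_v\cdot(A\nabla_v)$, where $\|A\|_{\cC^\alpha}\le\Lambda$ and $Ae\cdot e\ge\lambda|e|^2$. Put $\beta_0=1+\alpha$ and $b^j=\sum_i\partial_{v_i}a^{ij}$. Then Theorems \ref{thm:main} and \ref{thm:crit} hold for bounded solutions that are locally in $L^2_{t,x}H^1_v$, with all norms of $f$ on $\Sigma$ replaced by $\|f\|_{L^\infty(Q)}$. In Theorem \ref{thm:main}\textup{(iii)} the hypothesis on $K$ becomes $A\in C^\alpha_\ell(Q)$, and every $\alpha\in(0,1)$ is allowed.
\end{theorem}

\subsection{Contribution}
Theorems \ref{thm:main} and \ref{thm:local} keep the exponent $2s+\alpha$ of \cite{L} while removing the hypotheses on the first moments of $K$ and on $\nabla_vA$. By Corollary \ref{cor:sym}, some change of variables is unavoidable. Theorem \ref{thm:crit} replaces those sufficient hypotheses by a condition that is necessary and sufficient at each order. Both results apply to weak solutions. Only Theorem \ref{thm:main}(iii) asks for regularity of the coefficients in time.

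We treat only $\alpha<1$, and we do not claim that the constants are uniform as $s\to1$. The necessity in Theorem \ref{thm:crit} concerns the norm of $\cX^\beta$, which includes $\cT f$.

\subsection{Previous literature}
For local equations with coefficients measurable in time, kinetic Schauder estimates in non-divergence form are proved in \cite{CHM,DY}. Dong and Wang \cite{DW} show that regularity in $x$ cannot be dropped. In divergence form with H\"older coefficients, Kim, Lee and Nowak \cite{KLN} obtain H\"older continuity of $\nabla_vf$.

For non-local kinetic equations, the non-divergence theory is due to Imbert and Silvestre \cite{IS} and to Hao, Wu and Zhang \cite{HWZ}. Estimates for the fractional Kolmogorov operator in anisotropic Besov spaces can be found in \cite{HRZ}. For elliptic equations with symmetric kernels, see Fall \cite{F} and Fern\'andez-Real and Ros-Oton \cite[Theorem 1.4]{FR}. The latter prove a priori estimates for singular kernels, of order $1+\alpha$ when $s>\frac12$ and $1+\alpha-\eps$ when $s=\frac12$. We are not aware of an earlier non-local result that reaches the order $2s+\alpha$ under the hypotheses of Corollary \ref{cor:sym}.

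Several ideas are borrowed. Harmonic coordinates give optimal regularity in Riemannian geometry \cite{DK}, and Zvonkin \cite{Z} used them to remove a drift. Corrected polynomials come from homogenisation \cite{AL}. Campanato's method was adapted to kinetic equations in \cite{DY,L}, and we follow \cite{DY} in working modulo functions of time. Controlling long jumps by the H\"older norm of the solution goes back to Serra \cite{S}. The role of $\cL v$ and $\cL^*1$ is modelled on the $T(1)$ theorem \cite{DJ}.

\subsection{Strategy}
Section \ref{sec:prelim} estimates $\cL$ on dyadic blocks. Section \ref{sec:tools} treats constant coefficients and shows that $\cL$ is a small perturbation of such an operator at small scales. In Section \ref{sec:original} a Neumann series gives Theorem \ref{thm:crit} and the harmonic charts.

Section \ref{sec:camp} runs a Campanato iteration in which polynomials in $v$ are replaced by polynomials in $\Phi$. The drift cancels when $\cT-\cL$ acts on these. Long jumps are controlled by the regularity of order $\beta_0>1$ at larger scales, which is more than the order $\alpha$ that is needed. Section \ref{sec:local} treats $s=1$.

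\subsection{Notation}
The constants $C$ and $\eps>0$ may change from line to line. We put $n=2s+2d(1+s)$ and fix $\kappa\in(2s-1,s)$. A norm on a subset is the infimum of the norms of all extensions. Cut-offs in a cylinder are smooth and need not vanish at its final time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}\label{sec:spaces}
Let $(\xi,\eta)$ be dual to $(x,v)$. Fix an even $\psi\in C_c^\infty(\R^{2d})$ equal to $1$ for $\|(\xi,\eta)\|\le1$ and to $0$ for $\|(\xi,\eta)\|\ge2$. Let $S_j$ be the multiplier $\psi(2^{-j(1+2s)}\xi,2^{-j}\eta)$ for $j\ge0$, and $S_j=0$ for $j<0$. Put
\[
\Delta_j=S_j-S_{j-1},\qquad\tD_j=S_{j+3}-S_{j-4},\qquad u_j=\Delta_ju,\qquad\|u\|_{\sigma,p}=\sup_{j\ge0}2^{j\sigma}\|u_j\|_p,
\]
where $\|\cdot\|_p$ is the $L^p$ norm in all variables. The last norm defines $B^\sigma_p$, and $\cC^\sigma=B^\sigma_\infty$.

We say that $u$ has \emph{frequency at most $k$} if its spectrum in $y$ lies in $\{\|(\xi,\eta)\|\le2^{k+1}\}$. For such $u$,
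\begin{equation}\label{eq:supp}
\Delta_j(au)=\Delta_j\big(u\,\tD_ja\big)\quad\text{if }k\le j-3,\qquad\Delta_j(au)=\Delta_j\big(u\,S_{k+4}a\big)\quad\text{if }k\ge j-2.
\end{equation}
By Fubini's theorem the same holds when $a$ is a kernel and $u$ also depends on $w$.

We use Bernstein's inequalities, interpolation, and the following standard facts; see \cite[Chapter 2]{BCD}, and \cite[Chapter 5]{T} and \cite{HRZ} for the anisotropic setting.
\begin{itemize}
\item For non-integer $\sigma\in(0,1+2s)$, the space $\cC^\sigma$ consists of the bounded functions which, uniformly in $t$ and $y_0$, agree with a polynomial in $v$ of degree less than $\sigma$ up to an error $C\|y-y_0\|^\sigma$.
\item If $\sigma+\tau>0$, multiplication maps $B^\sigma_p\times\cC^\tau$ to $B_p^{\min(\sigma,\tau)}$. Compactly supported elements of $\cC^\sigma$ belong to $B^\sigma_p$.
\item For $R\le1$, the dilation $u\mapsto u(z_R)$ has norm at most $CR^{\min(\tau,0)}\log(2/R)$ on $\cC^\tau$. The maps $u\mapsto u(z_0\circ z)$ preserve all these norms.
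\end{itemize}

\begin{lemma}\label{lem:traj}
Let $\|u\|_{\cX^{\beta_0}}\le1$, $|\tau|\le r^{2s}\le1$ and $z'=(t+\tau,x+\tau v,v)$. Then
\[
|u(z')-u(z)|\le Cr^{\min(\beta_0,2s)},\qquad|\nabla_vu(z')-\nabla_vu(z)|\le Cr^{\beta_0-1}.
\]
In particular, $u$ is Lipschitz and $\nabla_vu$ is $(\beta_0-1)$-H\"older with respect to $d_\ell$.
\end{lemma}
\begin{proof}
If $\varphi_j$ is the kernel of $\Delta_j$, then $[\cT,\Delta_j]$ is convolution with $v\cdot\nabla_x\varphi_j$. This function has spectrum in that of $\varphi_j$ and $L^1$ norm at most $C2^{2sj}$. Hence $\|\cT u_j\|_\infty\le C2^{j(2s-\beta_0)}$. Since $\cT\nabla_v=\nabla_v\cT-\nabla_x$, also $\|\cT\nabla_vu_j\|_\infty\le C2^{j(1+2s-\beta_0)}$. The increments of $u_j$ and of $2^{-j}\nabla_vu_j$ are therefore at most $C2^{-j\beta_0}\min(1,(2^jr)^{2s})$. Sum over $j$.
\end{proof}

\subsection{Dyadic estimates}
The estimates of this subsection are proved at fixed time and then integrated. For a signed kernel $J$, let $[J]=\sup_z|J_z|_s$, and let $[J]^*$ be the best constant in the first half of (A4) for $|J|$. Put $[J]_p=[J]^{1-1/p}([J]+[J]^*)^{1/p}$. By (A1) and (A4),
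\begin{equation}\label{eq:Kj}
[\tD_jK]\le C2^{-j\alpha},\qquad[\tD_jK]^*\le C,\qquad[\tD_jK]_p\le C2^{-j\alpha(1-1/p)}.
\end{equation}

\begin{lemma}\label{lem:jumps}
Let $u$ and $\phi$ have frequency at most $k$ and $j$ respectively, and let $1\le p\le\infty$. Then
\begin{align}
\|\cI_J^{2^{-k}}u\|_p&\le C[J]_p\,2^{2sk}\|u\|_p,\label{eq:j1}\\
\|\Gamma_J(u,\phi)\|_p&\le C[J]_p\,2^{\kappa k+j}\|u\|_p\|\phi\|_\infty,\label{eq:j2}\\
\|\Gamma_K(u,\phi)\|_1&\le C2^{2sj+\kappa(k-j)}\|u\|_p\|\phi\|_{p'}\qquad\text{if }k\ge j-2.\label{eq:j3}
\end{align}
\end{lemma}
\begin{proof}
Let $u^*(y)$ be the supremum of $2^{-k}|\nabla_vu|+2^{-2k}|D_v^2u|$ over the points $(x,v+w)$ with $|w|\le2^{1-k}$. Since $u=S_{k+1}u$, we can bound $u^*$ by the convolution of $|u|$ with a kernel of bounded mass. So $\|u^*\|_p\le C\|u\|_p$. By Taylor's formula, the jumps $|w|\le2^{-k}$ contribute at most $C[J]2^{2sk}u^*$ to $\cI_J^{2^{-k}}u$.

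Let $\mathcal A_r=\{r<|w|\le2r\}$. Using $u^*$ when $r\le2^{-k}$, and $[J]$ and $[J]^*$ otherwise, we find for finite $p$
\begin{equation}\label{eq:shell}
\iint_{\mathcal A_r}|\delta_wu|^p\,|J_z|(\mathrm dw)\dd z\le C^p\big([J]+[J]^*\big)r^{-2s}\min(1,2^kr)^p\|u\|_p^p.
\end{equation}
As $|J_z|(\mathcal A_r)\le C[J]r^{-2s}$, H\"older's inequality gives
\[
\Big\|\int_{\mathcal A_r}|\delta_wu|\,|J_z|(\mathrm dw)\Big\|_p\le C[J]_p\,r^{-2s}\min(1,2^kr)\|u\|_p,
\]
and this is immediate for $p=\infty$. Summing over dyadic $r\ge2^{-k}$ proves \eqref{eq:j1}. For \eqref{eq:j2} we insert $|\delta_w\phi|\le C2^j\min(1,|w|)\|\phi\|_\infty$ and sum over all dyadic $r$. For \eqref{eq:j3} we apply \eqref{eq:shell} to both functions and use
\[
\sum_rr^{-2s}\min(1,2^kr)\min(1,2^jr)\le C2^{2sj+\kappa(k-j)},
\]
which holds because $\kappa>2s-1$.
\end{proof}

Until the end of Section \ref{sec:suff} we fix $\beta\in[\beta_0,\mu]$ and assume $b\in\cC^\theta$, where $\theta=\beta-2s$. Note that $\theta>1-2s$. The choice $\beta=\beta_0$ is always allowed.

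\begin{lemma}\label{lem:dyadic}
Let $2\le p\le\infty$. If $k\le j-3$, then
\begin{equation}\label{eq:low}
\|\Delta_j\cI^1_Ku_k\|_p\le C2^{-j\alpha(1-\frac1p)}(1+k)2^{2sk}\|u_k\|_p,\qquad\|\Delta_j(b\cdot\nabla_vu_k)\|_p\le C2^{k-j\theta}\|u_k\|_p.
\end{equation}
If $k\ge j-2$, then
\begin{align}
\|\Delta_j\cL u_k\|_p&\le C2^{2sk}\|u_k\|_p,\label{eq:crude}\\
\|\Delta_j\cL u_k\|_p&\le C2^{2sj+\kappa(k-j)}\|u_k\|_p.\label{eq:high}
\end{align}
Only the second estimate in \eqref{eq:low} uses more information on $b$ than \textup{(A3)}.
\end{lemma}
\begin{proof}
If $k\le j-3$, then by \eqref{eq:supp} we may replace $K$ by $J=\tD_jK$ and $b$ by $\tD_jb$. The difference between $\cI_J^1$ and $\cI_J^{2^{-k}}$ is a drift bounded by $C[J](1+k)2^{k(2s-1)}$. So \eqref{eq:low} follows from \eqref{eq:Kj} and \eqref{eq:j1}.

Next, (A1) and (A3) give
\begin{equation}\label{eq:br}
\|S_{k+4}b_r\|_\infty\le C2^{k(2s-1)}\qquad\text{for }2^{-k-2}\le r\le1.
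\end{equation}
For $s>\frac12$ this follows from $\beta_0-2s>1-2s$ and $|b-b_r|\le Cr^{1-2s}$. For $s=\frac12$ it is contained in (A3). Taking $r=2^{-k}$ in \eqref{eq:L} and using \eqref{eq:supp} and \eqref{eq:j1}, we obtain \eqref{eq:crude}.

For \eqref{eq:high}, let $\phi=\Delta_j\phi'$ with $\phi'$ Schwartz and $\|\phi'\|_{p'}=1$. The product rule gives
\[
\langle\cL u_k,\phi\rangle=\int\cL(u_k\phi)-\langle\cL\phi,u_k\rangle-\int\Gamma(u_k,\phi).
\]
The first term is at most $C\|u_k\|_p$ by (A4), and the last is bounded by \eqref{eq:j3}. In the middle term we use \eqref{eq:L} with $r=2^{-j}$. By \eqref{eq:j1} and \eqref{eq:br} it is at most $C(2^{2sj}+2^j2^{k(2s-1)})\|u_k\|_p$.
\end{proof}

We call $(\sigma,p)$ \emph{admissible} if either $p=\infty$ and $\kappa<\sigma\le\beta$, or $2\le p<\infty$ and $\kappa<\sigma\le1$. For such pairs $\cL u=\sum_k\cL u_k$ defines a bounded operator:
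\begin{equation}\label{eq:bounded}
\|\cL u\|_{\sigma-2s,p}\le C\|u\|_{\sigma,p}.
\end{equation}
Indeed, the terms with $k\ge j-2$ are summed by \eqref{eq:high}, since $\sigma>\kappa$. The first term of \eqref{eq:low} sums to $C2^{-j\alpha}$ if $\sigma>2s$, and to at most $C(1+j)^22^{-j\alpha/2}2^{j(2s-\sigma)}$ otherwise. The second sums to $C2^{-j\theta}$ if $\sigma>1$, and to at most $C(1+j)2^{j(1-\sigma-\theta)}$ otherwise. All four bounds are at most $C2^{j(2s-\sigma)}$.

In the setting of Remark \ref{rem:classical}, the admissible pairs are $(\sigma,\infty)$ with $2s<\sigma\le\beta$. One then uses \eqref{eq:crude} in place of \eqref{eq:high}, and (A4) is not needed.

\subsection{Commutator estimates}
\begin{lemma}\label{lem:comm}
Let $\chi$ be a cut-off, and let $(\sigma,p)$ and $(\sigma',p)$ be admissible with $\sigma'\le\sigma+s$. Then $[\cL,\chi]$ is bounded from $B^\sigma_p$ to $B_p^{\sigma'-2s}$. Its norm is controlled by the size of the support of $\chi$ and finitely many derivatives of $\chi$.
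\end{lemma}
\begin{proof}
We have $[\cL,\chi]u=u\cL\chi+\Gamma(u,\chi)$. By \eqref{eq:bounded}, $\cL\chi\in\cC^\theta$. Since $\sigma>2s-1>-\theta$, the first term lies in $B_p^{\min(\sigma,\theta)}$.

Expand $\Delta_j\Gamma(u,\chi)=\sum_{k,l}\Delta_j\Gamma(u_k,\Delta_l\chi)$. If $k,l\le j-4$, we may replace $K$ by $\tD_jK$. The norms $\|\Delta_l\chi\|_\infty$ decay rapidly, so \eqref{eq:Kj} and \eqref{eq:j2} give
\[
\|\Delta_j\Gamma(u,\chi)\|_p\le C\big(2^{-j\alpha(1-1/p)}+2^{-j(\sigma-\kappa)}\big)\|u\|_{\sigma,p}.
\]
All the exponents obtained are at least $\sigma'-2s$.
\end{proof}

Let $f$ be as in the definition of a weak solution, and let $\chi,\chi_1$ be cut-offs with $\chi_1=1$ near the support of $\chi$. We define
\begin{equation}\label{eq:tail}
\chi\cL f=\chi\cL(\chi_1f)+\chi\int\big((1-\chi_1)f\big)(t,x,v+w)\,K_z(\mathrm dw).
\end{equation}
The last term, the \emph{tail}, involves only jumps that are bounded away from zero. By (A1) it is bounded in $\cC^\theta$ by $C(\|f\|_{L^\infty(\Sigma)}+\|f\|_{\cC^\theta(\Sigma)})$. By (A4) it does not depend on the representative of $f$.

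\section{Toolbox}\label{sec:tools}

\subsection{Constant coefficients}
\begin{lemma}\label{lem:const}
Let $\cL_0$ have a kernel and a bounded drift that depend only on $t$, and assume \textup{(A1)} and \textup{(A2)}. On the time interval $(-1,0]$ there is a solution operator $F\mapsto g=\cG F$ for $\cT g=\cL_0g+F$ such that
\begin{equation}\label{eq:G}
\|\cG F\|_{\sigma+2s-n(\frac1p-\frac1q),\,q}\le C\|F\|_{\sigma,p}\qquad(\sigma\in\R,\ 2\le p\le q\le\infty).
\end{equation}
The function $\cG F$ vanishes as long as $F$ does. Any solution that belongs to some $B^\tau_p$ and vanishes near $t=-1$ equals $\cG F$.
\end{lemma}
\begin{proof}
Let $-m(t,\eta)$ be the symbol of $\cL_0$, and let $\mathrm{Sh}_\tau u(x,v)=u(x-\tau v,v)$. The Fourier transform gives
\[
\cG F(t)=\int_{-1}^t\pi_{t',t}*\mathrm{Sh}_{t-t'}F(t')\dd t',\qquad\hat\pi_{t',t}(\xi,\eta)=\exp\Big(-\int_{t'}^tm\big(\tau,\eta+(t-\tau)\xi\big)\dd\tau\Big).
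\]
Put $r=(t-t')^{1/2s}$, and separate from $m$ the compensated jumps of length at most $r$. Then $\pi_{t',t}=\nu*\pi'$, where $\nu$ is a translated compound Poisson law and $\pi'$ comes from the short jumps.

Rescale so that $r=1$. By (A1), each derivative of the short-jump symbol is $O(1+|\eta|^2)$. By (A2), applied with radius $1/|\eta|$, its real part is at least $c|\eta|^{2s}-C$. Since $\int_0^1|\eta+\tau\xi|^{2s}\dd\tau\ge c(|\xi|+|\eta|)^{2s}$, the rescaled $\pi'$ stays in a bounded subset of the Schwartz class. Hence, for every $L$,
\[
\|\Delta_j\pi_{t',t}\|_{L^1}\le C_L(1+2^jr)^{-L}.
\]

The shear replaces $\eta$ by $\eta+r^{2s}\xi$. If $\Delta_j\mathrm{Sh}_{r^{2s}}\Delta_k\ne0$, then $r^{2s}|\xi|\le C(2^jr)^{2s}\min(2^j,2^k)$ for the frequencies involved. This forces $2^{|j-k|}\le C(1+2^jr)^{2s}$. Therefore
\[
\|\Delta_j(\pi_{t',t}*\mathrm{Sh}_{t-t'}u)\|_{L^p_y}\le C_L(1+2^jr)^{-L}\sum_k2^{-L|j-k|}\|u_k\|_{L^p_y}.
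\]
Bernstein's inequality in $y$ and Young's inequality in $t$ give \eqref{eq:G}.

Finally, for $\mathrm{Sh}_{-t}g(t)$ the equation has no transport term and commutes with $S_j$. By \eqref{eq:j1}, after applying $S_j$ it is a linear ordinary differential equation in $L^p_y$ with a bounded generator. This justifies the formula and gives uniqueness.
\end{proof}

\subsection{Freezing the coefficients}
For $R\le1$, let $\cL^{(R)}$ be the operator obtained from $R^{2s}\cL$ by the change of variables $z\mapsto z_0\circ z_R$.

\begin{lemma}\label{lem:freeze}
The operators $\cL^{(R)}$ satisfy \textup{(A1)--(A4)} and the bound on the drift in $\cC^\theta$, uniformly in $R$ and $z_0$. There is an operator $\cL_0$ as in Lemma \ref{lem:const}, satisfying the same assumptions, such that for every $\zeta\in C_c^\infty(\R^{2d})$ and every admissible pair
\[
\|\zeta(\cL^{(R)}-\cL_0)u\|_{\sigma-2s,p}\le CR^\eps\|u\|_{\sigma,p}.
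\]
\end{lemma}
\begin{proof}
Let $z_0=0$. Conditions (A1), (A2) and (A4) are preserved by the scaling, and the H\"older constant of the new kernel is $\Lambda R^\alpha$. We let $\cL_0$ have the kernel of $\cL^{(R)}$ at $(t,0)$. The new drift is $R^{2s-1}b_R(z_R)$.

If $s>\frac12$, then $R^{2s-1}b(z_R)$ is $O(R^\eps)$ in $\cC^\theta$, because $\theta>1-2s$. The remainder $R^{2s-1}(b_R-b)(z_R)$ is bounded and has $\alpha$-H\"older seminorm $O(R^\alpha)$. We take its value at $(t,0)$ as the drift of $\cL_0$.

If $s=\frac12$, then $b_R(z_R)$ is bounded. It is the sum of a term with $\theta$-H\"older seminorm $O(R^\theta)$ and a term with $\alpha$-H\"older seminorm $O(R^\alpha\log(2/R))$. We take its value at $(t,0)$ as the drift of $\cL_0$. The truncated drifts $b_{rR}(z_R)$ are bounded and have $(\beta_0-1)$-H\"older seminorm $O(R^{\beta_0-1})$.

In both cases $E=\zeta(\cL^{(R)}-\cL_0)$ has a signed kernel and a drift that satisfy (A1), (A3) and the $\cC^\theta$ bound with constant $CR^\eps$. The kernel satisfies the first half of (A4) with constant $C$. The proofs of \eqref{eq:low} and \eqref{eq:crude} use nothing else, so these estimates hold for $E$ with an extra factor $R^\eps$.

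Choose $\sigma_1\in(\kappa,\sigma)$. By \eqref{eq:bounded} for $\cL^{(R)}$ and $\cL_0$, we also have $\|\Delta_jEu_k\|_p\le C2^{2sj+\sigma_1(k-j)}\|u_k\|_p$. A geometric mean of this bound and \eqref{eq:crude}, with small weight on the latter, gives
\[
\|\Delta_jEu_k\|_p\le CR^\eps2^{2sj+\sigma_2(k-j)}\|u_k\|_p\qquad(k\ge j-2)
\]
for some $\sigma_2<\sigma$. We conclude by summing as for \eqref{eq:bounded}. In the classical setting \eqref{eq:crude} suffices by itself.
\end{proof}

\section{Estimates in the original variables}\label{sec:original}

\subsection{Sufficiency}\label{sec:suff}
\begin{proof}[Proof of Theorem \ref{thm:crit}\textup{(i)}]
Let $N$ be the sum of the norms on the right of \eqref{eq:crit}. By a covering argument we may replace $\cL$ by $\cL^{(R')}$ for a small fixed $R'$ and work in $Q_1$. Take $\zeta=1$ on $B_1\times B_1$, and put
\[
E=\zeta(\cL-\cL_0),\qquad\tilde\cL=\cL_0+E=\zeta\cL+(1-\zeta)\cL_0.
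\]
By Lemmas \ref{lem:const} and \ref{lem:freeze}, we can choose $R'$ so that $\cG E$ has norm at most $\frac12$ on each of the finitely many spaces $B^\sigma_p$ used below.

Let $\chi,\chi_1$ be as in \eqref{eq:tail}. The function $g=\chi f$ satisfies $\cT g=\tilde\cL g+F$ for all $y\in\R^{2d}$, where
\[
F=\chi h+\text{tail}+\chi_1f\,\cT\chi-[\tilde\cL,\chi](\chi_1f).
\]
Suppose that $\chi_1f\in B^\sigma_p$, and let $\sigma'\in[\sigma,\sigma+s]$, both pairs being admissible. By Lemma \ref{lem:comm}, $F\in B_p^{\sigma'-2s}$. By uniqueness $g=\cG(Eg+F)$, so $g=\sum_{i\ge0}(\cG E)^i\cG F$ in $B_p^\sigma$. The series converges in $B^{\sigma'}_p$ as well. Thus
\begin{equation}\label{eq:step}
\|\chi f\|_{\sigma',p}+\|\cT(\chi f)\|_{\sigma'-2s,p}\le C_\chi\big(\|\chi_1f\|_{\sigma,p}+N\big).
\end{equation}

Take $\sigma=s$ and $\sigma'=1$. Then $Eg+F\in B_p^{1-2s}$, and \eqref{eq:G} gives $g\in B^s_q$ whenever $n(\frac1p-\frac1q)\le1-s$. Starting from $p=2$, finitely many such steps show that $f$ is locally in $\cC^s$. Finitely many applications of \eqref{eq:step} with $p=\infty$ then show that $f$ is locally in $\cX^\beta$. For classical solutions only this last stage is needed.

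It remains to make the bound depend on $N$ alone. Put $\Psi(r)=\|f\|_{\cC^\beta(Q_r)}$. For $\frac12\le r<r'\le\frac34$, choose $\chi=1$ on $Q_r$ and $\chi_1$ supported in $Q_{r'}$. The constant $C_\chi$ is bounded by a power of $(r'-r)^{-1}$. Apply \eqref{eq:step} with $\sigma'=\beta$ and $\sigma=\beta-\eps$, and interpolate between $\cC^\beta$ and $L^\infty$. This gives, for some $L$,
\[
\Psi(r)\le\tfrac12\Psi(r')+C(r'-r)^{-L}N.
\]
Since $\Psi(\frac34)$ is finite, the iteration lemma \cite[Lemma 6.1]{G} yields $\Psi(\frac12)\le CN$. One more use of \eqref{eq:step} bounds $\cT f$ in a smaller cylinder.
\end{proof}

\subsection{Harmonic charts}
\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Rescale around $z_*$ as above, with $\beta=\beta_0$. Let $\ell\in C_c^\infty(\R^d;\R^d)$ satisfy $\ell(v)=v$ in $B_1$. For $T\in(0,1)$ put
\[
g=\sum_{i\ge0}(\cG E)^i\,\cG\big(\mathbf 1_{t>-T}\,\tilde\cL\ell\big).
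\]
Then $g=0$ for $t\le-T$, and $\|g\|_{\cX^{\beta_0}}\le C$ independently of $T$. The map $\Phi=\ell+g$ satisfies $\cT\Phi=\tilde\cL\Phi$ for $t>-T$, and $\tilde\cL\Phi=\cL\Phi$ in $Q_1$. By Lemma \ref{lem:traj}, $|\nabla_vg|\le CT^{(\beta_0-1)/2s}$, which is at most $\frac12$ for small $T$. Scaling back and multiplying $\Phi$ by $R'$ gives a harmonic chart in $Q_\rho(z_*)$, with $\rho=R'T^{1/2s}$. This construction does not use $\mu\ne2$.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem \ref{thm:crit}\textup{(ii)}]
We first claim that, under (A3) alone, every $u\in\cC^\beta$ satisfies
\begin{equation}\label{eq:para}
\|\Delta_j\cL u-\Delta_jb\cdot\nabla_vu\|_\infty\le C\|u\|_{\cC^\beta}\big(2^{-j\theta}+2^{-j(\beta_0-1)}\|\tD_jb\|_\infty\big).
\end{equation}
By Lemma \ref{lem:dyadic}, $\Delta_j\cL u$ differs from $\Delta_j(\tD_jb\cdot\nabla_vS_{j-3}u)$ by at most $C2^{-j\theta}\|u\|_{\cC^\beta}$. Write the latter as a convolution at the point $y$. The claim follows from
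\[
|\nabla_vS_{j-3}u(t,y')-\nabla_vu(t,y)|\le C\|u\|_{\cC^\beta}\big(2^{-j}+\|y-y'\|\big)^{\beta_0-1}.
\]

Now apply \eqref{eq:crit} to the harmonic chart $\Phi$ in $Q_\rho(z_*)$. This is possible since $\theta<\beta_0$. Let $u=\chi\Phi$, where $\chi$ is a cut-off in $Q_{\rho/2}(z_*)$ equal to $1$ on $Q_{\rho/4}(z_*)$. Then $u$ is bounded in $\cC^\beta$, and $\cL u=\cT\Phi-\text{tail}$ is bounded in $\cC^\theta(Q_{\rho/8}(z_*))$. Also $\cL u\in\cC^{\beta_0-2s}$ globally, and the kernel of $\Delta_j$ decays rapidly. Hence $|\Delta_j\cL u|\le C2^{-j\theta}$ in $Q_{\rho/16}(z_*)$.

In that cylinder $|\nabla_vu-I|\le\frac12$. As $z_*$ is arbitrary, \eqref{eq:para} gives
\[
\|\Delta_jb\|_\infty\le C2^{-j\theta}+C2^{-j(\beta_0-1)}\|\tD_jb\|_\infty.
\]
So $b\in\cC^\tau$ implies $b\in\cC^{\min(\tau+\beta_0-1,\theta)}$. Starting from (A3), we reach $\theta$ in finitely many steps.
\end{proof}

\subsection{Symmetric kernels}\label{sec:sym}
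\begin{proof}[Proof of Corollary \ref{cor:sym}]
\textit{Step 1: The drift.} Let $\mathcal A=-\mathcal A$ be a Borel subset of $\{r/2<|w|\le r\}$, and put $m_{\mathcal A}=\int_{\mathcal A}w\,K_z(\mathrm dw)$. We claim that
\begin{equation}\label{eq:moment}
\|\Delta_jm_{\mathcal A}\|_\infty\le Cr^{1-2s}2^{-j\alpha}\min(1,2^jr).
\end{equation}
For $2^jr\ge1$ this follows from (A1). Otherwise, note that translations preserve symmetry, so $\Delta_jK$ is a symmetric signed kernel. If $\tilde\varphi_j$ is the kernel of $\tD_j$, then
\[
\Delta_jm_{\mathcal A}(t,y)=\frac12\iint_{\mathcal A}\big[\tilde\varphi_j(y-y')-\tilde\varphi_j(y-y'-(0,w))\big]\,w\,(\Delta_jK)_{t,y'}(\mathrm dw)\dd y'.
\]
The supremum of the bracket over $|w|\le r$ has $L^1$ norm at most $C2^jr$, which proves \eqref{eq:moment}.

Summing over shells, $b_r=\lim_{\delta\to0}\int_{\delta<|w|\le r}w\,K_z(\mathrm dw)$ exists as a distribution, and
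\[
\|\Delta_jb_r\|_\infty\le C2^{j(2s-1-\alpha)}\quad(s>\tfrac12),\qquad\|\Delta_jb_r\|_\infty\le C(1+j)2^{-j\alpha}\quad(s=\tfrac12).
\]
This gives (A3). The representation \eqref{eq:L} and the identity $\int\cL\phi=0$ hold for the kernel truncated to $|w|>\delta$, and they pass to the limit. The first half of (A4) follows from symmetry and (A1).

\textit{Step 2: Energy solutions.} Apply \eqref{eq:shell} with $p=2$ to a dyadic decomposition in $v$ alone. Schur's test then gives $\int\Gamma(u,u)\le C\|u\|^2_{L^2_{t,x}H^s_v}$. So $\cL$ maps $L^2_{t,x}H^s_v$ to $L^2_{t,x}H^{-s}_v\subset B^{-s}_2$. Since $\beta_0-2s>-s$, a bounded solution that is locally in $L^2_{t,x}H^s_v$ satisfies $(\cT+(-\Delta_v)^s)(\chi f)\in B_2^{-s}$. Lemma \ref{lem:const} gives $\chi f\in B^s_2$. The two definitions of $\cL(\chi f)$ agree, as one sees by approximating with $S_k(\chi f)$.

\textit{Step 3: The example.} Let $W(\tau)=\sum_{k\ge1}2^{-k\alpha}\cos(2^k\tau)$, and for small $\delta>0$ let
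\[
K_z(\mathrm dw)=\Big(1+\delta\operatorname{sgn}(w_1)\big[W(v_1)-W(v_1+w_1)\big]\Big)\frac{\mathrm dw}{|w|^{d+2s}}.
\]
This kernel is symmetric and satisfies (A1) and (A2). The first component of its drift is
\[
\delta\sum_{k\ge1}2^{-k\alpha}c_k\cos(2^kv_1),\qquad c_k=\int_{B_1}\frac{|w_1|\,(1-\cos2^kw_1)}{|w|^{d+2s}}\dd w.
\]
Here $c_k$ is comparable to $2^{k(2s-1)}$ if $s>\frac12$, and to $k$ if $s=\frac12$. Thus $b\notin\cC^\alpha$, and \eqref{eq:crit} fails at $\beta=\mu$ by Theorem \ref{thm:crit}(ii).
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:crit}(ii) applies the estimate only to harmonic charts, and these are bounded in $C^\gamma_\ell$ for every $\gamma<1$. For $\mu\ne2$ the $C^\mu_\ell$ norm controls the $\cX^\mu$ norm \cite[Lemma 2.7]{IS}. So for the kernel of Step 3 there is no interior estimate of the $C_\ell^\mu$ norm by the $C^\gamma_\ell$ norm either.
\end{remark}

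\section{Campanato's approach: the non-local case}\label{sec:camp}

We prove parts (ii) and (iii) of Theorem \ref{thm:main}. Translate so that $z_0=0$, and normalise $N=1$. Composing $\Phi$ with an affine map, we may assume $\Phi(0)=0$ and $\nabla_v\Phi(0)=I$.

We fix a small $r_0$ for which $Q_{r_0}$ lies in the translate of $Q_{3R/4}(z_*)$. From now on, $r$ and $R$ denote radii of the form $2^{-i}r_0$. By Theorem \ref{thm:crit}(i), $\|f\|_{\cX^{\beta_0}(Q_{r_0})}\le C$.

\subsection{Corrected polynomials}
All polynomials in this section have degree less than $\mu$ and vanish at the origin. We write $|P|$ for the size of the coefficients and $|P|_r=\sup_{B_r}|P|$. Quadratic terms occur only if $\mu>2$, and then $s>\frac12$.

\begin{lemma}\label{lem:poly}
We have $\|(\cT-\cL)P(\Phi)\|_{\cC^\alpha(Q)}\le C|P|$. Under the hypotheses of part \textup{(iii)}, the same bound holds in $C_\ell^\alpha(Q)$.
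\end{lemma}
\begin{proof}
For $P$ of degree at most two,
\begin{equation}\label{eq:chain}
(\cT-\cL)P(\Phi)=\nabla P(\Phi)\cdot(\cT-\cL)\Phi-\frac12\sum_{i,j}\partial_{ij}P\;\Gamma(\Phi^i,\Phi^j).
\end{equation}
This is clear for $S_k\Phi$. It passes to the limit because $S_k\Phi\to\Phi$ in $\cX^\sigma$ for $1<\sigma<\beta_0$, by the proof of Lemma \ref{lem:traj}, and $\sigma+(\sigma-2s)>0$. The first term on the right has the required regularity, so we may assume $s>\frac12$ and consider the second.

For two points $z,z'$ put $D(w)=\delta_w\Phi(z)-\delta_w\Phi(z')$. The increment of $\Gamma(\Phi^i,\Phi^j)$ between them is at most
\[
C|K_z-K_{z'}|_s+C\int\min(1,|w|)\,|D(w)|\,K_z(\mathrm dw).
\]
Suppose first that $t=t'$ and $\|y-y'\|\le r\le1$. Then $|D(w)|\le C|w|r^{\beta_0-1}$ for $|w|\le r$, and $|D(w)|\le Cr\min(1,|w|)^{\beta_0-1}$ for $|w|>r$. The integral is at most $C(r+r^{\beta_0+1-2s})\le Cr^\alpha$, since $\beta_0>\mu-1$.

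Suppose next that $z'=(t+\tau,x+\tau v,v)$ with $|\tau|\le r^{2s}$. By Lemma \ref{lem:traj}, the bound for $|w|\le r$ is unchanged. For $|w|>r$,
\[
|D(w)|\le Cr^{\min(\beta_0,2s)}+C(r^{2s}|w|)^{\frac{\beta_0}{1+2s}}.
\]
The integral is at most $C\log(2/r)\big(r+r^{\beta_0+1-2s}+r^{\frac{2s\beta_0}{1+2s}}\big)$. This is at most $Cr^\alpha$ when $\alpha<\frac{2s}{1+2s}$.
\end{proof}

We measure functions at scale $r$, modulo functions of time, by
\[
\cN_r(u)=\big\|u(z_r)-u(r^{2s}t,0,0)\big\|_{\cC^{\beta_0}(Q_1)}.
\]
Note that $\cN_r\le C\cN_R$ for $r\le R$. By Lemma \ref{lem:traj},
\[
r^{-1}\Phi(z_r)=v+c(t)+e(z),\qquad|c|\le Cr^{\min(\beta_0,2s)-1},\qquad\|e\|_{\cC^{\beta_0}(Q_1)}\le Cr^{\beta_0-1}.
\]
The function $c(t)$ does not affect $\cN_r(P(\Phi))$ when $P$ is linear, and it is $O(r^\eps)$ when quadratic terms occur. Hence, if $r_0$ is small,
\begin{equation}\label{eq:equiv}
\cN_r\big(P(\Phi)-P(v)\big)\le Cr^\eps|P|_r,\qquad C^{-1}|P|_r\le\cN_r(P(\Phi))\le C|P|_r.
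\end{equation}

Fix $\alpha'\in(\alpha,1)$ such that $\mu'=2s+\alpha'$ has the same integer part as $\mu$.

\begin{lemma}\label{lem:taylor}
If $\|u\|_{\cX^{\mu'}}\le1$, there is a polynomial $\Pi$ with $|\Pi|\le C$ and $\cN_\vartheta(u-\Pi(v))\le C\vartheta^{\mu'}$ for all $\vartheta\le\frac12$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the Taylor polynomial of $u(0,0,\cdot)-u(0)$ at the origin. We have
\[
u(z)=u(0,x-tv,v)-\int_t^0\cT u\big(\tau,x+(\tau-t)v,v\big)\dd\tau.
\]
On $Q_{2\vartheta}$ the first term is $u(0)+\Pi(v)+O(\vartheta^{\mu'})$, and the integrand is $\cT u(\tau,0,0)+O(\vartheta^{\alpha'})$. So $u-\Pi$ is a function of time up to $O(\vartheta^{\mu'})$. After rescaling by $\vartheta$, its H\"older seminorm of order $\mu'$ is also $O(\vartheta^{\mu'})$. Interpolation concludes the proof.
\end{proof}

\subsection{Decay of the excess}
\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
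Define
\[
\cE(r)=\min_P\cN_r\big(f-P(\Phi)\big),
\]
and let $P_r$ be a minimiser. Fix a radius $r_{\min}$ and put $M=\max_{r_{\min}\le R\le r_0}R^{-\mu}\cE(R)$. We bound $M$ independently of $r_{\min}$.

\textit{Step 1: Larger scales.} Let $r\ge r_{\min}$ and $g=f-P_r(\Phi)$. By \eqref{eq:equiv}, $|P_R-P_{2R}|_R\le CMR^\mu$ for $r\le R<r_0$. The degree is less than $\mu$, so telescoping gives
\begin{equation}\label{eq:growth}
\cN_R(g)\le CMR^\mu\qquad(r\le R\le r_0).
\end{equation}
Put
\[
D=1+|P_r|+\sum_{r\le R<r_0}R^{-2s}\cN_{2R}(g).
\]
We claim that for every $\delta>0$,
\begin{equation}\label{eq:D}
D\le\delta M+C_\delta.
\end{equation}
Indeed, $|P_R|_R\le C$ for every $R$, by \eqref{eq:equiv}. Telescoping from a small radius $R_1$ gives $|P_r|\le CMR_1^{\mu-\lfloor\mu\rfloor}+C(R_1)$, which is \eqref{eq:D} for $|P_r|$. In the sum, the radii $R\le R_2$ contribute at most $CMR_2^\alpha$, by \eqref{eq:growth}. The others contribute at most $C(R_2)(1+|P_r|)$. We choose $R_2$ first and then $R_1$.

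\textit{Step 2: Long jumps.} Let $\tilde g=g-g(t,0,0)$ and $H=(\cT-\cL)g$. By Lemma \ref{lem:poly}, $\|H\|_{\cC^\alpha(Q_{r_0})}\le CD$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
\[
\chi_R=\chi(v/R),\qquad W_R=(\chi_{2R}-\chi_R)\tilde g,\qquad W_\infty=(1-\chi_{r_0})\tilde g.
\]
Since $\cL$ annihilates functions of time, in $Q_{r/4}$ we have
\begin{equation}\label{eq:split}
\cT g=\cL(\chi_r\tilde g)+T_1+T_2,
\end{equation}
where, with sums over $r\le R<r_0$,
\begin{align*}
T_1(z)&=\sum_R\int W_R(t,x,v+w)\,K_{t,0}(\mathrm dw),\\
T_2(z)&=H(z)+\int W_\infty(t,x,v+w)\,K_z(\mathrm dw)+\sum_R\int W_R(t,x,v+w)\,(K_z-K_{t,0})(\mathrm dw).
\end{align*}
The integrals of $W_R$ involve only $|w|\ge R/4$. Moreover $|W_R|\le C\cN_{2R}(g)$. Because $\beta_0>1$, the function $W_R$ is Lipschitz for $\|y\|$ with constant $CR^{-1}\cN_{2R}(g)$. By (A1) and \eqref{eq:growth}, for points of $Q_{r/4}$,
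\begin{equation}\label{eq:T}
\begin{aligned}
|T_1(t,y)-T_1(t,y')|&\le CM\sum_RR^{\alpha-1}\|y-y'\|\le CMr^{\alpha-1}\|y-y'\|,\\
|T_2(t,y)-T_2(t,y')|&\le CD\|y-y'\|^\alpha.
\end{aligned}
\end{equation}

\textit{Step 3: Comparison with constant coefficients.} Define
\[
U(z)=r^{-\mu}\chi(x)\chi(v)\,\tilde g(z_r),\qquad\hat T_i(z)=r^{-\alpha}\big(T_i(z_r)-T_i(r^{2s}t,0,0)\big).
\]
Then $\|U\|_{\cC^{\beta_0}}\le CM$. By \eqref{eq:T}, we can extend $\hat T_1$ and $\hat T_2$ from $Q_{1/4}$ so that $\|\hat T_1\|_{\cC^{\alpha'}}\le CM$ and $\|\hat T_2\|_{\cC^\alpha}\le CD$. Equation \eqref{eq:split} becomes
\[
\cT U=\cL^{(r)}U+\hat T_1+\hat T_2+\omega(t)\qquad\text{in }Q_{1/4},
\]
where $\omega$ is a distribution in time alone.

Let $\cL_0$ be given by Lemma \ref{lem:freeze} with $\beta=\beta_0$, and let $\zeta=1$ on $B_1\times B_1$. Put
\[
U_1=\cG\big(\zeta(\cL^{(r)}-\cL_0)U+\hat T_2\big),\qquad U_2=U-U_1.
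\]
Lemmas \ref{lem:const} and \ref{lem:freeze} give $\|U_1\|_{\cC^{\beta_0}}\le C(r^\eps M+D)$, and
\[
\cT U_2=\cL_0U_2+\hat T_1+\omega\qquad\text{in }Q_{1/4}.
\]
Test this equation with a bump function $\phi(y)$ of integral one. We find $\omega=\frac{\mathrm d}{\mathrm dt}\int U_2\phi\dd y+O(M+D)$. So $\omega$ has a primitive $\Omega$ with $|\Omega|\le C(M+D)$.

The function $U_2-\Omega$ solves the equation for $\cL_0$ with source $\hat T_1$. It is bounded in $\cC^{\beta_0}\subset\cC^{\alpha'}$ for all velocities. Since $\cL_0$ does not depend on $y$, Theorem \ref{thm:crit}(i) applies to it with $\alpha'$ in place of $\alpha$. Thus $\|U_2-\Omega\|_{\cX^{\mu'}(Q_{1/8})}\le C(M+D)$.

After a cut-off, Lemma \ref{lem:taylor} provides $\Pi$ with $|\Pi|\le C(M+D)$ such that, for small dyadic $\vartheta$,
\[
\cN_\vartheta\big(U-\Pi(v)\big)\le C\vartheta^{\mu'}M+C(r^\eps M+D).
\]
By \eqref{eq:equiv}, replacing $\Pi(v)$ by $\Pi(r^{-1}\Phi(z_r))$ costs at most $Cr^\eps(M+D)$. Testing the excess with the polynomial $P_r+r^\mu\Pi(\cdot/r)$, we obtain
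\begin{equation}\label{eq:decay}
(\vartheta r)^{-\mu}\cE(\vartheta r)\le C\vartheta^{\mu'-\mu}M+C\vartheta^{-\mu}(r^\eps M+D).
\end{equation}

\textit{Step 4: Conclusion.} Choose in turn $\vartheta$, then $\delta$ in \eqref{eq:D}, then a radius $r_1$, so that the right side of \eqref{eq:decay} is at most $\frac12M+C$ whenever $r\le r_1$. For $R>\vartheta r_1$ we have $R^{-\mu}\cE(R)\le C$ directly. Hence $M\le\frac12M+C$, and so $M\le C$.

Letting $r_{\min}\to0$, the polynomials $P_r$ converge to some $P$ with $|P|\le C$, and
\begin{equation}\label{eq:final}
\cN_R\big(f-P(\Phi)\big)\le CR^\mu\qquad(R\le r_0).
\end{equation}
This gives \eqref{eq:expansion} with $a(t)=(f-P(\Phi))(t,0,0)$.
\end{proof}

\subsection{Regularity in time}
\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
Now let $g=f-P(\Phi)$. By \eqref{eq:final}, the relations \eqref{eq:split} and \eqref{eq:T} hold at every scale $r$, with $M$ and $D$ bounded. Put $T^r=T_1+T_2$.

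Let $a_r(t)$ be the average of $g(t,\cdot)$ against the bump $\phi$ rescaled to size $r$. For $-(r/4)^{2s}<t\le0$, testing \eqref{eq:split} gives
\begin{equation}\label{eq:ar}
a_r(t)=g(t,0,0)+O(r^\mu),\qquad a_r'(t)=T^r(t,0,0)+O(r^\alpha).
\end{equation}
It follows from \eqref{eq:split}, \eqref{eq:T} and \eqref{eq:ar} that $r^{-\mu}(g-a_r)(z_r)$ is bounded in $\cX^{\beta_0}(Q_{1/4})$. By Lemma \ref{lem:traj}, $\tilde g$ is then Lipschitz for $d_\ell$ in $Q_{r/8}$, with constant $Cr^{\mu-1}$.

Let $-(r/4)^{2s}<t\le0$. The points $(t,0,w)$ and $(0,0,w)$ are at distance at most $r+(r^{2s}|w|)^{1/(1+2s)}$. For $r\le R\le r_0/16$, the Lipschitz bound at scale $16R$ therefore gives
\[
|W_R(t,0,w)-W_R(0,0,w)|\le CR^\mu(r/R)^{\frac{2s}{1+2s}}.
\]
For the remaining $R$, and for $W_\infty$, we use that $g\in C^\gamma_\ell(\Sigma)$. These terms contribute at most $Cr^{\frac{2s\gamma}{1+2s}}=Cr^\alpha$, because $\frac{\gamma}{1+2s}<2s$. Together with Lemma \ref{lem:poly} and the continuity of $K$ in time, this yields
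\[
|T^r(t,0,0)-T^r(0)|\le Cr^\alpha+C\sum_{r\le R<r_0}R^\alpha\Big((r/R)^{\frac{2s}{1+2s}}+r^\alpha\Big)\le Cr^\alpha,
\]
since $\alpha<\frac{2s}{1+2s}$.

By \eqref{eq:ar}, for every $r$ the function $g(t,0,0)$ is within $Cr^\mu$ of an affine function on $(-(r/4)^{2s},0]$. As $\mu>2s$, these affine functions converge by telescoping. Their limit has bounded coefficients and satisfies the same bound for all $r$.
\end{proof}

\section{Campanato's approach: the local case}\label{sec:local}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $\cL=A:D_v^2+b\cdot\nabla_v$, where $b\in\cC^{\alpha-1}$. Put $\kappa=1-\alpha/2$ and $\Gamma(u,\phi)=(A+A^T)\nabla_vu\cdot\nabla_v\phi$. Call $(\sigma,p)$ admissible if $\kappa<\sigma\le\beta$ and $2\le p\le\infty$. We check the points at which the previous sections used the form of the operator.

\textit{Dyadic estimates.} The bounds \eqref{eq:low} and \eqref{eq:crude} follow from \eqref{eq:supp} and Bernstein's inequality. Here $A:D_v^2$ replaces $\cI_K^1$, and the factor is $2^{-j\alpha}$ for all $p$. For \eqref{eq:high} we may assume $k\ge j+3$. Then only $\tD_kA$ contributes to $\Delta_j(A\nabla_vu_k)$, so
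\[
\|\Delta_j\cL u_k\|_p\le C2^j2^{k(1-\alpha)}\|u_k\|_p.
\]
This gives \eqref{eq:bounded}. Lemma \ref{lem:comm} follows from the product rule of Section \ref{sec:spaces}, since $\sigma-1+\alpha>0$.

\textit{Toolbox.} In Lemma \ref{lem:const} the kernel $\pi_{t',t}$ is Gaussian, and after rescaling it stays in a bounded subset of the Schwartz class. In Lemma \ref{lem:freeze} we take $\cL_0=A(t,0):D_v^2$. The rescaled drift $Rb(z_R)$ is $O(R^\eps)$ in $\cC^\theta$.

\textit{Original variables.} Solutions that are locally in $L^2_{t,x}H^1_v$ are locally in $B^1_2$, as in Step 2 of Section \ref{sec:sym}. In Section \ref{sec:suff} we gain integrability by passing from $B^1_p$ to $B_p^{1+\alpha}$, and then to $B^1_q$ with $n(\frac1p-\frac1q)\le\alpha$. There is no tail, so only $\|f\|_{L^\infty(Q)}$ enters. The construction of charts and the proof of necessity are unchanged.

\textit{Campanato iteration.} The strict inequality $\beta_0>\mu-1$ was used only in Lemma \ref{lem:poly}. That lemma now follows directly from \eqref{eq:chain}, because $\nabla_v\Phi\in C^\alpha_\ell$ by Lemma \ref{lem:traj}. In \eqref{eq:split} we have $T_1=0$ and $T_2=H$. The rest of Section \ref{sec:camp} applies as written, and no restriction on $\alpha$ arises in part (iii).
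\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CHM} P.-\'E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, arXiv:1810.12227.
\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. 120 (1984), 371--397.
\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
\bibitem{DW} H. Dong and W. Wang, \emph{Several counterexamples to kinetic Schauder estimates}, arXiv:2607.20682.
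\bibitem{DY} H. Dong and T. Yastrzhembskiy, \emph{Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck equations}, Adv. Nonlinear Stud. 25 (2025), 422--455.
\bibitem{F} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels}, arXiv:2308.11383.
\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, \emph{Second order fractional mean-field SDEs with singular kernels and measure initial data}, arXiv:2302.04392.
\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang, \emph{Schauder estimates for nonlocal kinetic equations and applications}, J. Math. Pures Appl. 140 (2020), 139--184.
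\bibitem{ISweak} C. Imbert and L. Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020), 507--592.
\bibitem{IS} C. Imbert and L. Silvestre, \emph{The Schauder estimate for kinetic integral equations}, Anal. PDE 14 (2021), 171--204.
\bibitem{KLN} K. Kim, H.-S. Lee and S. Nowak, \emph{Gradient estimates for nonlinear kinetic Fokker--Planck equations}, arXiv:2502.09366.
\bibitem{L} A. Loher, \emph{Quantitative Schauder estimates for hypoelliptic equations}, arXiv:2305.00463, version of March 2026.
\bibitem{S} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 3571--3601.
\bibitem{T} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.
\bibitem{Z} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974), 129--149.
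\end{thebibliography}

\end{document}
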